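\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\poly}{poly}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{rethm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\title{Deletion codes from two greedy scans and interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guruswami and Wang constructed efficiently decodable codes of rate $\Omega(\eps^2)$, over an alphabet of size $\poly(1/\eps)$, that correct a fraction $1-\eps$ of worst-case deletions. We give a short, self-contained proof of this theorem. The code is an indexed Reed--Solomon code concatenated with a greedy inner code. The decoder splits the received word greedily, once from each end. Every long interval that neither scan cuts reveals a correct value of the message polynomial, and interpolation recovers the message. No headers, synchronization strings or algorithms for correcting symbol errors are needed.

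We also reprove their two theorems on binary codes:
\begin{enumerate}
\item[(i)] the same decoder corrects a fraction $\eps$ of deletions at rate $1-\tilde O(\sqrt\eps)$;
\item[(ii)] a separate argument list-decodes a fraction $1/2-\eps$ of deletions at rate $\tilde\Omega(\eps^3)$, with list size $O(\eps^{-4})$.
\end{enumerate}
\end{abstract}

\section{Introduction}

This paper concerns codes that can be decoded efficiently after an adversary deletes a constant fraction of the symbols. The receiver sees a subsequence of the codeword and is not told where its symbols came from. If it were told, the deletions would be erasures, and a Reed--Solomon code could be decoded by interpolation.

Schulman and Zuckerman~\cite{SZ} gave efficient codes of constant rate for a small fraction of deletions. Guruswami and Wang~\cite{GW} were the first to reach a deletion fraction close to $1$ over a bounded alphabet. They concatenate an indexed Reed--Solomon code with a greedy inner code, and attach to every symbol a header holding its block number modulo $\Theta(1/\eps)$. The adversary can merge blocks with equal headers. Their analysis therefore charges erasures, wrong values and conflicting values to the deletions that caused them, and ends with errors-and-erasures decoding.

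Guruswami and Li~\cite{GL}, following Bukh, Guruswami and H{\aa}stad~\cite{BGH}, dropped the headers. They decode many windows of the received word and apply Sudan's list decoder to the results. This also handles insertions, but lowers the rate to $\Omega(\eps^5)$. Cheng, Jin, Li, Wei and Zheng~\cite{CJLWZ} obtain linear codes of rate $\Omega(\eps^4)$ by splitting the received word with a dynamic program and then list decoding.

The simplest earlier route we know to the full theorem of~\cite{GW} uses the synchronization strings of Haeupler and Shahrasbi~\cite{HS}; see~\cite[Section~2.1]{HSsurvey} for a streamlined account. This route also yields much stronger results. It has three components:
\begin{enumerate}
\item an explicit string with no large self-matching, obtained in~\cite{HS} by derandomizing a union bound with a small sample space;
\item an algorithm that uses this string to recover positions;
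\item an explicit code for erasures, which here must have distance $1-O(\eps)$, rate $\Omega(\eps^2)$ and alphabet size $\poly(1/\eps)$.
\end{enumerate}
The textbook way to obtain the third component is to concatenate a Reed--Solomon code with a greedy inner code. We show that this one construction is enough, provided that the inner code is indexed and is chosen to avoid long common subsequences. The first component disappears, and the second becomes a pair of greedy scans.

\subsection{Our results}

Our main contribution is a proof of the following form of~\cite[Theorem~3.1]{GW}. Here and below, $N$ is the block length and all algorithms are deterministic.

\begin{rethm}[Theorem~\ref{thm:noise}]
For $0<\eps<1/2$ there are explicit codes of rate at least $\eps^2/128$, over an alphabet of size at most $(32/\eps)^4$, that correct a fraction $1-\eps$ of worst-case deletions. Construction, encoding and decoding take time $N^{O(1/\eps)}$.
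\end{rethm}

The whole proof is Lemma~\ref{lem:greedy} and Section~\ref{sec:noise}. The only fact it uses from coding theory is that a polynomial of degree less than $K$ is determined by $K$ values.

The decoder, unchanged, also proves~\cite[Theorem~4.1]{GW}.

\begin{rethm}[Theorem~\ref{thm:rate}]
There are explicit binary codes of rate $1-O(\sqrt\eps\log(1/\eps))$ that correct a fraction $\eps$ of worst-case deletions. Construction, encoding and decoding take time $N^{O(1/\sqrt\eps)}$.
\end{rethm}

A better rate, $1-O(\eps\log^2(1/\eps))$, is known through document exchange~\cite{CJLW,Haeupler}. Our aim is only a short proof.

For completeness we also prove the list-decoding result~\cite[Theorem~5.3]{GW}, with list size $O(\eps^{-4})$ in place of $(1/\eps)^{O(\log\log(1/\eps))}$.

\begin{rethm}[Theorem~\ref{thm:list}]
For $0<\eps<1/2$ there are explicit binary codes of rate $\Omega(\eps^3/\log^2(1/\eps))$ that are list-decodable from a fraction $1/2-\eps$ of deletions with list size $O(\eps^{-4})$. Construction, encoding and list decoding take time $N^{\poly(1/\eps)}$.
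\end{rethm}

This last proof is assembled from known ideas. It keeps the outline of~\cite{GW}, and replaces the list-recovery theorem quoted there by one multilinear interpolation, following Guruswami, Umans and Vadhan~\cite{GUV}.

\medskip\noindent{\bf Proof approach.}
The received word is a concatenation of pieces, one from each transmitted block. A greedy scan from the left places each boundary at or after its true position. A greedy scan from the right places it at or before its true position. Hence any symbol that both scans assign to block $i$ really comes from block $i$. On a long interval that neither scan cuts, the two scans must agree, because different inner codewords have no long common subsequence. The scans make few cuts, so such intervals cover much of the received word.

The high-noise code is that of~\cite{GW} without its headers, as in~\cite{GL}, with different parameters. Comparing leftmost and rightmost greedy matchings is an idea from the error-free decoders of~\cite[Section~6]{HS}, where single symbols are matched against a fixed, known string. The step we have not found in earlier work is to run these scans on whole blocks, against the \emph{unknown} codeword, by letting each step choose among all inner codewords with the current index.

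\subsection{Organization}

Section~\ref{sec:exist} gives the greedy inner code, and Section~\ref{sec:noise} proves the main theorem. Sections~\ref{sec:rate} and~\ref{sec:list} treat the two binary results, and Section~\ref{sec:open} lists open problems. The appendix proves a lemma needed only for list decoding.

\section{An existential bound for the inner code}
\label{sec:exist}

Logarithms are binary, $[n]=\{1,\dots,n\}$, and $(a,b]=\{a+1,\dots,b\}$. For a string $y$ and an interval $I$ of positions, $y_I$ is the corresponding substring. A code $C\subseteq\Sigma^N$ has rate $\log|C|/(N\log|\Sigma|)$.

Call a set of strings \emph{$\ell$-separated} if no two distinct members have a common subsequence of length $\ell$. We use the standard greedy bound, which goes back to Levenshtein~\cite{Lev} and also underlies~\cite{SZ,GW}.

\begin{lemma}\label{lem:greedy}
Let $|\Sigma|=k\ge2$, $\ell\le m$ and $S\subseteq\Sigma^m$. In time $k^{O(m)}$ one can find an $\ell$-separated subset of $S$ of size at least
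\[
\frac{|S|}{\binom{m}{\ell}^2k^{m-\ell}}.
\]
\end{lemma}

\begin{proof}
Select any $u\in S$, remove from $S$ all strings $u'$ that share a subsequence of length $\ell$ with $u$ (including $u$), and repeat. Such a $u'$ is determined by $\ell$ positions in $u$, the $\ell$ matching positions in $u'$, and the other $m-\ell$ symbols of $u'$. So each round removes at most $\binom m\ell^2k^{m-\ell}$ strings.
\end{proof}

\section{Correcting a fraction $1-\eps$ of deletions}
\label{sec:noise}

\begin{thm}\label{thm:noise}
For $0<\eps<1/2$ there are explicit codes of rate at least $\eps^2/128$, over an alphabet of size at most $(32/\eps)^4$, that correct a fraction $1-\eps$ of worst-case deletions. Construction, encoding and decoding take time $N^{O(1/\eps)}$.
\end{thm}

We define the code and then deduce the theorem from Lemmas~\ref{lem:params} and~\ref{lem:decode}.

\medskip\noindent{\bf The code.}
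Let $t$ be the power of two with $4/\eps\le t<8/\eps$, and let $n$ be any positive multiple of $t$. Let $\ell$ be the least integer with $(4t)^\ell\ge n$, and put
\[
q=(4t)^\ell,\qquad k=(4t)^4,\qquad m=t\ell,\qquad K=2n/t.
\]
We have $\binom m\ell\le(et)^\ell\le q$ and $k^\ell=q^4$. So Lemma~\ref{lem:greedy}, with $S=[k]^m$, gives an $\ell$-separated set of at least $q^2\ge nq$ strings. Label $nq$ of them as $w(i,a)$, for $i\in[n]$ and $a\in\F_q$. These are the \emph{inner codewords}.

Fix distinct $\alpha_1,\dots,\alpha_n\in\F_q$. A message is a polynomial $f\in\F_q[X]$ of degree less than $K$. Its codeword, of length $N=nm$, is
\begin{equation}\label{eq:code}
w\bigl(1,f(\alpha_1)\bigr)\;w\bigl(2,f(\alpha_2)\bigr)\;\cdots\;w\bigl(n,f(\alpha_n)\bigr).
\end{equation}

\begin{lemma}\label{lem:params}
The alphabet size is at most $(32/\eps)^4$, the rate is at least $\eps^2/128$, and construction and encoding take time $N^{O(1/\eps)}$.
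\end{lemma}

\begin{proof}
The first claim holds because $4t<32/\eps$. Since $k^m=q^{4t}$, the rate is $K/(4tn)=1/(2t^2)$. Since $q\le4tn\le4N$, the time is $k^{O(m)}=N^{O(t)}$.
\end{proof}

\noindent{\bf The algorithm.}
Let $y$ be the received word. Say that an interval $I$ of its positions \emph{fits block $i$} if $y_I$ is a subsequence of $w(i,a)$ for some $a\in\F_q$. An empty interval fits every block. Call an interval \emph{long} if it has at least $\ell$ positions.
\begin{itemize}
\item[-] \emph{Left scan.} Set $\lambda_0=0$. For $i=1,\dots,n$, let $L_i=(\lambda_{i-1},\lambda_i]$ be the longest interval of this form that fits block $i$.
\item[-] \emph{Right scan.} Set $\rho_n=|y|$. For $i=n,\dots,1$, let $R_i=(\rho_{i-1},\rho_i]$ be the longest interval of this form that fits block $i$.
\item[-] \emph{Interpolation.} Whenever $I=L_i\cap R_i$ is long, find $a$ such that $y_I$ is a subsequence of $w(i,a)$, and record $f(\alpha_i)=a$. Interpolate $f$ from $K$ recorded values.
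\end{itemize}
Each of the three steps makes at most one greedy pass through each inner codeword. The algorithm therefore uses $O(nqm)$ symbol comparisons and one interpolation.

\medskip\noindent{\bf Analysis.}
Call a nonempty intersection $L_i\cap R_j$ a \emph{cell}. The next lemma uses only that the inner codewords are $\ell$-separated.

\begin{lemma}\label{lem:cells}
Let $y$ be any subsequence of the codeword~\eqref{eq:code}. Then the $L_i$ partition the positions of $y$, and so do the $R_i$. The algorithm records one value for each long cell, and every recorded value is correct.
\end{lemma}

\begin{proof}
Choose the true boundaries $0=p_0\le p_1\le\dots\le p_n=|y|$, so that $y_{(p_{i-1},p_i]}$ is a subsequence of $w(i,f(\alpha_i))$. We claim that
\begin{equation}\label{eq:sandwich}
\rho_i\le p_i\le\lambda_i\qquad(0\le i\le n).
\end{equation}
Suppose inductively that $\lambda_{i-1}\ge p_{i-1}$. If $\lambda_{i-1}\ge p_i$, then also $\lambda_i\ge p_i$. Otherwise $(\lambda_{i-1},p_i]$ lies inside $(p_{i-1},p_i]$, so it fits block $i$, and again $\lambda_i\ge p_i$. The bound on $\rho_i$ is symmetric. In particular $\lambda_n=|y|$ and $\rho_0=0$, so both scans produce partitions.

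Now let $I=L_i\cap R_j$ be a long cell. Then $y_I$ is a subsequence of some $w(i,a)$ and of some $w(j,a')$. By separation it is a subsequence of only one inner codeword, so $i=j$. By~\eqref{eq:sandwich},
\[
I\subseteq(\lambda_{i-1},\rho_i]\subseteq(p_{i-1},p_i].
\]
Hence that one inner codeword is $w(i,f(\alpha_i))$, and the algorithm records $f(\alpha_i)$ correctly.
\end{proof}

\begin{lemma}\label{lem:decode}
If at most a fraction $1-\eps$ of the symbols is deleted, the algorithm recovers $f$. It uses $O(N^2)$ symbol comparisons and one interpolation.
\end{lemma}

\begin{proof}
We have $|y|\ge\eps nm\ge4n\ell$. Each scan makes at most $n-1$ cuts, so there are fewer than $2n$ cells. The cells that are not long cover fewer than $2n\ell$ positions, so the long cells cover more than $2n\ell$. A cell has at most $m$ positions. Hence there are more than $2n\ell/m=K$ long cells, and by Lemma~\ref{lem:cells} the interpolation returns $f$. Finally, $nqm=qN\le4N^2$.
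\end{proof}

This completes the proof of Theorem~\ref{thm:noise}.

\section{Binary codes for a fraction $\eps$ of deletions}
\label{sec:rate}

\subsection{Overview}

We keep the encoding~\eqref{eq:code} and the decoder, and change only the parameters and the inner code. At high rate $\ell$ is close to $m$, so long cells arise only where the two scans cut at nearly the same places. To force this, we use the buffers of zeros and the dense inner codewords of~\cite{SZ,GW}. The decoder never searches for buffers. By Lemma~\ref{lem:cells}, false or destroyed buffers cannot produce wrong values, so they need no case analysis.

\subsection{The construction}

\begin{thm}\label{thm:rate}
For $0<\eps\le2^{-14}$ there are explicit binary codes of rate $1-O(\sqrt\eps\log(1/\eps))$ that correct a fraction $\eps$ of worst-case deletions. Construction, encoding and decoding take time $N^{O(1/\sqrt\eps)}$.
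\end{thm}

The restriction on $\eps$ loses nothing: for larger $\eps$, a rate bound $1-\tilde O(\sqrt\eps)$ is vacuous once the implied constant is large enough.

We use Hoeffding's inequality~\cite{Hoeffding}. The number of ones among $r$ uniform independent bits is at least $r/2+x$ with probability at most $e^{-2x^2/r}$, for $x\ge0$. The same bound holds for the lower tail.

\medskip\noindent{\bf The code.}
Let $t\ge128$ be the largest power of two with $t^2\le1/\eps$. Let $b$ be any positive integer with $tb\,e^{-b/8}\le1/2$, and put
\[
m=tb,\qquad \ell=m-7b,\qquad n=2^b,\qquad q=2^{m-13b}\,t^{-14b},\qquad K=(1-16/t)n.
\]
Then $t$ divides $n$, and $q$ is a power of two with $\log q=b(t-13-14\log t)\ge\log n$.

Call $u\in\{0,1\}^{m-4b}$ \emph{dense} if any $b$ consecutive bits of $u$ include at least $b/4$ ones. A random $u$ fails to be dense with probability at most $me^{-b/8}\le1/2$. Apply Lemma~\ref{lem:greedy} to
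\[
S=\{0^{2b}\,u\,0^{2b}: u\text{ is dense}\}.
\]
Since $\binom m\ell=\binom m{7b}\le t^{7b}$, we obtain an $\ell$-separated set of size at least
\[
\frac{2^{m-4b-1}}{t^{14b}\,2^{7b}}\ge nq.
\]
Label $nq$ of its members $w(i,a)$ and encode by~\eqref{eq:code}.

\begin{lemma}\label{lem:rate2}
The rate is $1-O(\sqrt\eps\log(1/\eps))$, and construction, encoding and the algorithm of Section~\ref{sec:noise} take time $N^{O(1/\sqrt\eps)}$.
\end{lemma}

\begin{proof}
The rate is $(1-16/t)\bigl(1-(13+14\log t)/t\bigr)$, and $t>1/(2\sqrt\eps)$. The time is $2^{O(m)}=n^{O(t)}$.
\end{proof}

\begin{lemma}\label{lem:decode2}
If at most a fraction $\eps$ of the bits is deleted, the algorithm of Section~\ref{sec:noise} recovers $f$.
\end{lemma}

\begin{proof}
Remove from $y$ every maximal run of at least $b$ zeros. The remaining positions form maximal intervals; call the long ones \emph{windows}. They are disjoint, so their number is at most
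\[
\frac{nm}{\ell}=\frac{nt}{t-7}\le\Bigl(1+\frac8t\Bigr)n.
\]

We claim that $L_i$ contains a window whenever $m-|L_i|<b/4$. Indeed, $y_{L_i}$ then arises from some $0^{2b}u0^{2b}$ by fewer than $b/4$ deletions. At least $b$ zeros of each buffer survive. The surviving part of $u$ has no $b$ consecutive zeros, since by density producing them requires deleting at least $b/4$ ones. Strip this part of its leading and trailing zeros, of which there are fewer than $b$ at each end. What remains has length at least $m-4b-b/4-2b\ge\ell$. It begins and ends with a one and has at least $b$ zeros on each side, so it is a window.

The $L_i$ partition the positions of $y$, so
\[
\sum_i\bigl(m-|L_i|\bigr)=N-|y|\le\eps nm\le nb/t.
\]
All terms are nonnegative, and so at most $4n/t$ of them are $b/4$ or more. Thus at least $(1-4/t)n$ windows lie inside some $L_i$. In the same way, at least $(1-4/t)n$ windows lie inside some $R_j$. The number of windows with both properties is at least
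\[
2(1-4/t)n-(1+8/t)n=K.
\]
Each of these lies inside a long cell, and no cell holds two of them because $2\ell>m$. Lemma~\ref{lem:cells} now gives at least $K$ correct values.
\end{proof}

Lemmas~\ref{lem:rate2} and~\ref{lem:decode2} prove Theorem~\ref{thm:rate}.

\section{List decoding of binary codes}
\label{sec:list}

This section does not use the two scans. As in~\cite{GW}, we list-decode overlapping windows of the received word and pass the results to a Parvaresh--Vardy code~\cite{PV}.

\subsection{The inner code}

\begin{lemma}\label{lem:listinner}
Let $t\ge4$ be even, let $c\ge1$ be an integer, and put $m=t^2c$ and $\ell=m/2+tc$. In time $2^{O(m)}$ one can find $2^c$ distinct strings in $\{0,1\}^m$ such that every $z\in\{0,1\}^\ell$ is a subsequence of at most $t^2$ of them.
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{The explicit code}

\begin{thm}\label{thm:list}
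For $0<\eps<1/2$ there are explicit binary codes of rate $\Omega(\eps^3/\log^2(1/\eps))$ that are list-decodable from a fraction $1/2-\eps$ of deletions with list size at most $(8/\eps)^4$. Construction, encoding and list decoding take time $N^{\poly(1/\eps)}$.
\end{thm}

We need two standard deterministic algorithms over a finite field $F$ of characteristic two. In time $\poly(d,\log|F|)$ one can find an irreducible polynomial of degree $d$ over $F$~\cite{Shoup}, and one can find all roots in $F$ of a nonzero polynomial of degree at most $d$~\cite{Berlekamp}.

\medskip\noindent{\bf The code.}
Let $t$ be the power of two with $4/\eps\le t<8/\eps$, and let $s=4\log t$. Let $q\ge ts$ be a power of two, and let $K=\lfloor2q/(ts)\rfloor\ge2$. Apply Lemma~\ref{lem:listinner} with $c=(s+1)\log q$, and label the resulting strings $w(\alpha,\beta)$, for $\alpha\in\F_q$ and $\beta\in\F_q^s$. Fix an irreducible $E\in\F_q[X]$ of degree $K$.

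For a message $f\in\F_q[X]$ of degree less than $K$, put $f_j=f^{2^j}\bmod E$ and $\bar f=(f_0,\dots,f_{s-1})$. The codeword is the concatenation of the strings $w(\alpha,\bar f(\alpha))$ over all $\alpha\in\F_q$, in a fixed order. Its length is $N=qm$.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
The rate is $K/(qt^2(s+1))=\Omega(1/(t^3s^2))$, as claimed.

\smallskip\noindent{\bf Collecting points.}
Put $b=tc=m/t$, so that $\ell=m/2+b$. For each interval $I=(jb,jb+\ell]$ of positions of the received word $y$, with $j\ge0$ an integer, list all $(\alpha,\beta)$ such that $y_I$ is a subsequence of $w(\alpha,\beta)$. There are at most $N/b=tq$ such intervals, so the union $P$ of the lists has at most $t^3q$ points.

Suppose that $y$ arises from the codeword of $f$, and that $g$ blocks retain at least $m/2+2b$ bits. Then
\[
q(m/2+4b)\le(1/2+\eps)N\le|y|\le q(m/2+2b)+gm/2,
\]
so $g\ge4q/t$. The surviving part of each of these blocks contains one of our intervals. Hence $(\alpha,\bar f(\alpha))\in P$ for at least $4q/t$ values of $\alpha$.

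\smallskip\noindent{\bf Recovering the list.}
By linear algebra, find a nonzero polynomial
\[
Q(X,Y_0,\dots,Y_{s-1})=\sum_{J\subseteq\{0,\dots,s-1\}}A_J(X)\prod_{j\in J}Y_j,\qquad\deg A_J<2q/t,
\]
that vanishes on $P$. One exists because there are $2^s\cdot2q/t=2t^3q>|P|$ unknown coefficients. Since $E$ has no root in $\F_q$, we may divide $Q$ by a power of $E$ and assume that some $A_J$ is not a multiple of $E$.

The polynomial $Q(X,\bar f(X))$ has degree less than $2q/t+sK\le4q/t$ and at least $4q/t$ roots, so it is zero. Reducing modulo $E$ shows that $f$, viewed in the field $\F_q[X]/(E)$, is a root of
\[
\sum_J(A_J\bmod E)\,Z^{\sum_{j\in J}2^j}.
\]
The exponents are distinct, so this is a nonzero polynomial in $Z$ of degree less than $2^s=t^4$. Its roots form the required list. Every step takes time at most $2^{O(m)}=q^{O(t^2s)}=N^{\poly(1/\eps)}$.
\end{proof}

\section{Conclusion and open problems}
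\label{sec:open}

Two greedy scans turn deletions in an indexed concatenated code into erasures of the outer code. Both unique-decoding theorems of~\cite{GW} then follow by counting long cells. The method leaves two questions.
\begin{enumerate}
\item The inequalities~\eqref{eq:sandwich} rely on the received word being a subsequence of the codeword. Is there an equally short decoder that handles insertions as well, at rate $\Omega(\eps^2)$?
\item Our rate loses a factor of order $\eps$ in the inner code and another in the outer code. Can an argument as elementary as that of Section~\ref{sec:noise} reach the optimal rate $\Omega(\eps)$ over an alphabet of size $\poly(1/\eps)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Berlekamp}
E.~R. Berlekamp.
Factoring polynomials over large finite fields.
{\em Mathematics of Computation}, 24:713--735, 1970.

\bibitem{BGH}
B.~Bukh, V.~Guruswami, and J.~H{\aa}stad.
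An improved bound on the fraction of correctable deletions.
{\em IEEE Transactions on Information Theory}, 63(1), 2017. arXiv:1507.01719.

\bibitem{CJLWZ}
K.~Cheng, Z.~Jin, X.~Li, Z.~Wei, and Y.~Zheng.
Linear insertion deletion codes in the high-noise and high-rate regimes.
arXiv:2303.17370, 2023.

\bibitem{CJLW}
K.~Cheng, Z.~Jin, X.~Li, and K.~Wu.
Deterministic document exchange protocols, and almost optimal binary codes for edit errors.
In {\em FOCS}, 2018.

\bibitem{GHSZ}
V.~Guruswami, J.~H{\aa}stad, M.~Sudan, and D.~Zuckerman.
Combinatorial bounds for list decoding.
{\em IEEE Transactions on Information Theory}, 48(5), 2002.

\bibitem{GL}
V.~Guruswami and R.~Li.
Efficiently decodable insertion/deletion codes for high-noise and high-rate regimes.
In {\em ISIT}, 2016. arXiv:1605.04611.

\bibitem{GUV}
V.~Guruswami, C.~Umans, and S.~Vadhan.
Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes.
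{\em Journal of the ACM}, 56(4), 2009.

\bibitem{GW}
V.~Guruswami and C.~Wang.
Deletion codes in the high-noise and high-rate regimes.
In {\em APPROX/RANDOM}, pages 867--880, 2015. Theorem numbers refer to arXiv:1411.6667.

\bibitem{Haeupler}
B.~Haeupler.
Optimal document exchange and new codes for insertions and deletions.
In {\em FOCS}, 2019.

\bibitem{HS}
B.~Haeupler and A.~Shahrasbi.
Synchronization strings: codes for insertions and deletions approaching the Singleton bound.
In {\em STOC}, 2017. Section numbers refer to arXiv:1704.00807.

\bibitem{HSsurvey}
B.~Haeupler and A.~Shahrasbi.
Synchronization strings and codes for insertions and deletions: a survey.
{\em IEEE Transactions on Information Theory}, 67(6), 2021. arXiv:2101.00711.

\bibitem{Hoeffding}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
{\em Journal of the American Statistical Association}, 58:13--30, 1963.

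\bibitem{Lev}
V.~I. Levenshtein.
Binary codes capable of correcting deletions, insertions, and reversals.
{\em Soviet Physics Doklady}, 10(8):707--710, 1966.

\bibitem{PV}
F.~Parvaresh and A.~Vardy.
Correcting errors beyond the Guruswami--Sudan radius in polynomial time.
In {\em FOCS}, pages 285--294, 2005.

\bibitem{SZ}
L.~Schulman and D.~Zuckerman.
Asymptotically good codes correcting insertions, deletions, and transpositions.
{\em IEEE Transactions on Information Theory}, 45(7):2552--2557, 1999.

\bibitem{Shoup}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
{\em Mathematics of Computation}, 54:435--447, 1990.

\end{thebibliography}

\appendix
\section{Deferred proof}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:listinner}]
We use an exponential potential, as in~\cite{GHSZ}. Put $M=2^c$. Match a fixed $z\in\{0,1\}^\ell$ greedily into a uniform $w\in\{0,1\}^m$. Each bit of $w$ equals the next unmatched bit of $z$ with probability $1/2$, independently of the past. By Hoeffding's inequality, $z$ is therefore a subsequence of $w$ with probability at most
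\[
e^{-2(tc)^2/m}=e^{-2c}\le M^{-2}.
\]

Choose the $M$ strings one at a time. Let $\mu(z)$ be the number of strings chosen so far that have $z$ as a subsequence, and let
\[
\Phi=\sum_{z\in\{0,1\}^\ell}M^{\mu(z)}.
\]
At each step, choose an unused string that minimizes the new value of $\Phi$. This takes time $2^{O(m)}$.

At least half of all strings are unused, so a uniform unused string has $z$ as a subsequence with probability at most $2M^{-2}$. Adding such a string multiplies $\Phi$ by at most $1+2/M$ in expectation, and the minimizing choice does at least as well. Initially $\Phi=2^\ell$, and $m-\ell=tc(t/2-1)\ge4$. So at the end, for every $z$,
\[
2^{c\mu(z)}\le\Phi\le e^2\,2^\ell\le2^m,
\]
which gives $\mu(z)\le m/c=t^2$.
\end{proof}

\end{document}
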